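# A short proof of the structure and stability theorems for noncollapsed RCD spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the Kapovitch–Mondino structure theorem for noncollapsed RCD spaces, together with their theorems on topological stability and on the boundary of limits. The main step is an elementary proof of the Cheeger–Colding Reifenberg theorem. A fixed sequence of linear smoothing operators turns Gromov–Hausdorff approximations into bi-Hölder charts. Linearity forces these charts to have $C^1$ transition maps, so nothing has to be glued.

## 1. Introduction

A *noncollapsed* $\mathrm{RCD}(K,N)$ space is one whose measure is $\mathcal H^N$. Write $B^N(r)$ for the Euclidean ball of radius $r$ and $\mathbb R^N_+=\{x_N\ge0\}$. We use the following subsets of such a space $X$.

* $\mathcal R_\varepsilon$ consists of the $x$ with $d_{GH}(B(x,s),B^N(s))\le\varepsilon s$ for all small $s$, and $\mathcal R=\bigcap_\varepsilon\mathcal R_\varepsilon$.
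* $\mathcal S^k$ consists of the points where no tangent cone splits off $\mathbb R^{k+1}$. We put $\mathcal S^{-1}=\emptyset$.
* The Kapovitch–Mondino boundary is $\partial X=\partial_NX$, defined recursively. The set $\partial_1Z$ consists of the endpoints of $Z$ if $Z$ is a segment or a half-line, and is empty otherwise. A point lies in $\partial_mZ$ if some tangent cone there is $\operatorname{Cone}(W)$ with $\partial_{m-1}W\ne\emptyset$.

We prove the three principal results of [KM], namely Theorems 4.11, 3.3 and 5.1 there.

**Theorem A (structure).** For $\alpha\in(0,1)$ there is $\varepsilon_0(N,\alpha)>0$ with the following property. Let $X$ be a noncollapsed $\mathrm{RCD}(K,N)$ space, let $0<\varepsilon<\varepsilon_0$, and let $M$ be the interior of $\mathcal R_\varepsilon$.

1. $M$ contains $\mathcal R$ and is $\alpha$-bi-Hölder homeomorphic to a smooth $N$-manifold.
2. We have
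$$\mathcal S^{N-1}\setminus\mathcal S^{N-2}\subset\partial X\subset X\setminus\mathcal R_\varepsilon\subset X\setminus M\subset\mathcal S^{N-1}.$$
Thus $X$ is the disjoint union of $M$, the set $\partial X$ of Hausdorff dimension at most $N-1$, and a subset of $\mathcal S^{N-2}$, of dimension at most $N-2$.
3. If $\mathcal H^{N-1}(\mathcal S^{N-1}\setminus\mathcal S^{N-2})=0$, in particular if $\mathcal H^{N-1}(\partial X)=0$, then $M$ is path connected and its inner metric equals $d$.

As usual for a possibly noncompact manifold, the Hölder bounds in (1) are local.

**Theorem B (stability).** Let noncollapsed $\mathrm{RCD}(K,N)$ spaces $(X_i,p_i)$ converge in the pointed Gromov–Hausdorff sense to a complete Riemannian $N$-manifold $(Y,p)$ without boundary. Fix $R>0$ and $\alpha\in(0,1)$. There are $\sigma_i\to0$ and, for large $i$, open embeddings $F_i:B(p_i,R)\to B(p,R+\sigma_i)$ such that:

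* $F_i$ changes distances by at most $\sigma_i$, and $d(F_i(p_i),p)\le\sigma_i$;
* the image of $F_i$ contains $B(p,R-\sigma_i)$;
* $\frac14d(x,y)^{1/\alpha}\le d(F_i(x),F_i(y))\le4d(x,y)^\alpha$ whenever $d(x,y)\le1$.

If $Y$ is compact, then $X_i$ is $\alpha$-bi-Hölder homeomorphic to $Y$ for large $i$.

**Theorem C (boundary of limits).** Let noncollapsed $\mathrm{RCD}(K,N)$ spaces $(X_i,p_i)$ converge to $(X,p)$ in the same sense, with $\inf_i\mathcal H^N(B(p_i,1))>0$. Let $0<R\le\infty$, and suppose each $B(p_i,R)$ is a topological $N$-manifold without boundary. Then $X$ is a noncollapsed $\mathrm{RCD}(K,N)$ space and $\partial X\cap B(p,R)=\emptyset$.

### Previous proofs

Given the volume and stratification theory of De Philippis and Gigli [DG], the main difficulty is to pass from almost Euclidean balls to homeomorphisms and a smooth structure. Two methods are known.

The first, used in [KM], is the intrinsic Reifenberg theorem of Cheeger and Colding [CC1, Appendix 1]. Its proof glues together a Riemannian manifold at every scale and constructs diffeomorphisms between consecutive manifolds. The detailed account by Gigli and Violo [GV], which includes a bi-Lipschitz variant, takes 55 pages. For subsets of Euclidean space, Hong and Wang [HW] gave a shorter construction.

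The second uses harmonic splitting maps and the transformation theorem. It is due to Cheeger, Jiang and Naber [CJN], was extended to RCD spaces by Bruè, Naber and Semola [BNS], and was applied to stability by Honda and Peng [HP]. It needs elliptic regularity and convergence theory on RCD spaces. To my knowledge, the smooth structure in Theorem A is still obtained from [CC1].

Analytic methods also give stronger conclusions that we do not address. These include Lipschitz bounds [HP], the fine structure of the boundary [BNS], unconditional weak convexity of the regular set [D], and, in the recent preprint [O], bi-Lipschitz charts at regular points.

### What is new

The contribution is the proof in §2. It obtains the Reifenberg theorem, including the smooth structure, from Taylor's formula and geometric series. It uses no approximating manifolds and no PDE. Its only outside input is Whitney's theorem that $C^1$ manifolds are smoothable. The same linear operator gives the homeomorphism in Theorem B by a single formula.

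Some ingredients are borrowed. The iteration is of Campanato type, and renormalizing by a matrix at each scale comes from [CN, CJN]. Openness is proved by successive approximation, as it is for harmonic charts in [O]. Proposition 4 is in the spirit of Reif's $C^1$ analysis of subdivision surfaces [Re].

The arguments in §§3, 4 and 6 follow [CC1, CC2, KM]. We give them in full, without the needle decomposition or the Kirby–Siebenmann and Quinn theorems used in [KM]. No result of [KM] and no Reifenberg or transformation theorem is assumed.

## 2. The Reifenberg theorem by linear smoothing

In this section $X$ is any complete metric space. Throughout the paper, $C$ and the constants in $O(\cdot)$ depend only on $N$, and $\|u\|$ is the supremum norm. For $B=B(x,r)$ we write $\frac12B=B(x,r/2)$.

A map $h:B\to\mathbb R^N$, not necessarily continuous, is a *$t$-rough chart* if
$$\big||h(y)-h(z)|-d(y,z)\big|\le tr\qquad(y,z\in B).$$
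The ball $B$ is *$\varepsilon$-flat* if it has an $\varepsilon$-rough chart $\varphi$ such that $\varphi(x)=0$ and every point of $B^N(r)$ is within $\varepsilon r$ of a point of $\varphi(B)$. We call $\varphi$ a *model* of $B$. Up to replacing $\varepsilon$ by $C\varepsilon$, flatness is equivalent to $d_{GH}(B,B^N(r))\le\varepsilon r$.

Call $B(x,r)$ *good* if $B(y,s)$ is $\varepsilon$-flat for all $y\in B(x,r)$ and $0<s\le r$. The centres of good balls form an open set $U_\varepsilon$.

**Theorem R.** If $\varepsilon\le\varepsilon(N)$, then $U_\varepsilon$ has a $C^1$ atlas whose charts are bi-Hölder with exponent $1-C(N)\varepsilon$. Hence $U_\varepsilon$ is homeomorphic to a smooth manifold by a map that is locally bi-Hölder with this exponent.

**Lemma 1.** Let $\varphi$ be a model of an $\varepsilon$-flat ball $B(x,r)$. If $h$ is a $t$-rough chart on this ball and $\varepsilon\le t\le1$, then $h=h(x)+V\varphi+O(tr)$ for an orthogonal matrix $V$.

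*Proof.* Assume $r=1$ and $h(x)=0$. Polarization gives $\langle h(y),h(z)\rangle=\langle\varphi(y),\varphi(z)\rangle+O(t)$. Choose $y_j$ with $|\varphi(y_j)-e_j/2|\le\varepsilon$, and let $H$ have columns $2h(y_j)$. Then $H^TH=\mathrm{Id}+O(t)$ and $H^Th=\varphi+O(t)$. By polar decomposition, $H=V+O(t)$ with $V$ orthogonal. ∎

### The operators

Fix $\lambda=\lambda(N)\le1/10$, small enough to absorb the finitely many constants $C$ below. These constants do not depend on $\lambda$. Assume $\varepsilon\le\lambda^4$ and put
$$\delta=\varepsilon/\lambda^2\le\lambda^2,\qquad r_k=\lambda^k\quad(k\in\mathbb Z).$$
The *children* of a good ball $B$ of radius $r_k$ are the balls $B(y,r_{k+1})$ with $y\in\frac12B$. They are good.

For each $k$, make the following choices once and for all. Put $\rho=r_k/20$ and take a maximal $\rho$-separated set $\Gamma_k\subset X$. For each $p\in\Gamma_k$ such that $B(p,2\rho)$ is $\varepsilon$-flat, take a model $\varphi_p$ of this ball and points $y_1,\dots,y_N$ with $|\varphi_p(y_j)-\rho e_j|\le2\varepsilon\rho$.

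For a function $u$ on $B(p,2\rho)$, let $P_pu=a\circ\varphi_p$ be the unique affine function of $\varphi_p$ that agrees with $u$ at $p,y_1,\dots,y_N$. Then $|a(0)|+\rho|Da|\le C\|u\|$.

Fix a smooth $b:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Define
$$S_ku(z)=\frac{\sum_p b(d(z,p)/\rho)\,P_pu(z)}{\sum_p b(d(z,p)/\rho)},$$
summing over the $p\in\Gamma_k$ with $d(z,p)<2\rho$. The denominator is at least $1$.

If $u$ is defined on a good ball $B$ of radius $r_k$, then $S_ku$ is defined on each child $B'$. Indeed, the balls $B(p,2\rho)$ that meet $B'$ are $\varepsilon$-flat and lie in $B$. There are at most $C$ of them, because a model of $B$ keeps their centres $\rho/2$-separated.

The operator $S_k$ does not depend on $B$. It is linear and fixes constants. Applied componentwise, it therefore commutes with affine maps of the target.

**Lemma 2 (one step).** Let $h$ be a $\delta$-rough chart on a good ball $B=B(x,r_k)$, and let $B'$ be a child. On $B'$ the following hold.

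* (a) $|S_kh-h|\le C\delta r_k$.
* (b) $LS_kh$ is a $\delta$-rough chart for some matrix $L=\mathrm{Id}+O(\delta)$.
* (c) For every bounded $u:B\to\mathbb R$ there is an affine function $a$ with
$$|Da|\le C\|u\|/r_k,\qquad|S_ku-a\circ S_kh|\le\lambda^{3/2}\|u\|.$$

*Proof.* Assume $r_k=1$ and $h(x)=0$, and write $S=S_k$. By Lemma 1, $h=\varphi+w$ for a model $\varphi$ of $B$ and a map $w$ with $\|w\|\le C\delta$. We claim that on $B'$
$$S\varphi=\varphi+O(\varepsilon),\qquad Su=a\circ\varphi+O(\lambda^2\|u\|),\tag{1}$$
where $a$ is affine with coefficients $O(\|u\|)$.

Consider the $p\in\Gamma_k$ for which $B(p,2\rho)$ meets $B'$. On this ball $\varphi$ is a $10\varepsilon$-rough chart. By Lemma 1 it equals $I_p\circ\varphi_p+O(\varepsilon)$ for a Euclidean isometry $I_p$. Since $P_p$ is bounded and fixes affine functions of $\varphi_p$, we get $P_p\varphi=\varphi+O(\varepsilon)$. This gives the first formula in (1).

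Likewise $P_pu=a_p\circ\varphi+O(\varepsilon\|u\|)$, where $a_p$ is affine with coefficients $O(\|u\|)$. Fix a smooth $\mu:\mathbb R\to[\frac12,\infty)$ with $\mu(t)=t$ for $t\ge1$. On $\mathbb R^N$ define
$$\beta_p(v)=b(|v-\varphi(p)|/\rho),\qquad G=\frac{\sum_p\beta_pa_p}{\mu(\sum_p\beta_p)}.$$
Since $d(z,p)=|\varphi(z)-\varphi(p)|+O(\varepsilon)$, we have $Su=G\circ\varphi+O(\varepsilon\|u\|)$ on $B'$. Moreover $\|G\|_{C^2}\le C\|u\|$ and $\operatorname{diam}\varphi(B')\le3\lambda$. Taylor's formula for $G$ completes the proof of (1).

Apply (1) to the components of $w$. As $\lambda^2\delta=\varepsilon$, this gives
$$Sh=(\mathrm{Id}+E)\varphi+v_0+O(\varepsilon),\qquad|E|+|v_0|\le C\delta.$$
In particular $Sh=\varphi+O(\delta)$, which proves (a). Substituting this in (1) gives $|Su-a\circ Sh|\le C\lambda^2\|u\|$, which proves (c). Finally, let $L=(\mathrm{Id}+E)^{-1}$. Then $LSh$ changes distances by at most $C\varepsilon=C\lambda\cdot\delta\lambda\le\delta\lambda$, which proves (b). ∎

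### The charts

Let $B=B(x,r)$ be good, with $r=r_k$. For $u$ defined on $B$, put
$$u_k=u,\qquad u_{l+1}=S_lu_l,\qquad T_ku=\lim_{l\to\infty}u_l\quad\text{on }\tfrac12B.$$
For a given $y\in\frac12B$, write $B_k=B$ and $B_l=B(y,r_l)$ for $l>k$. Each of these balls is a child of the previous one, so $u_l$ is defined on $B_l$. Whenever the limit exists,
$$T_ku=T_lu_l\quad\text{on }\tfrac12B\cap\tfrac12B_l.\tag{2}$$

**Proposition 3.** Let $h$ be a $\delta$-rough chart on $B$. With $\gamma=C\delta\le1/13$, the following hold.

* (i) The $h_l$ converge uniformly on $\frac12B$ to $f=T_kh$, and $|f-h|\le C\delta r$.
* (ii) For every bounded $u:B\to\mathbb R$, the limit $T_ku$ exists and $\|T_ku\|\le C\|u\|$.
* (iii) For $y,z\in\frac12B$ at distance $d>0$,
$$\tfrac12d\,(d/r)^\gamma\le|f(y)-f(z)|\le2d\,(r/d)^\gamma.$$
* (iv) The map $f:\frac12B\to\mathbb R^N$ is open.

*Proof.* (i) Fix $y\in\frac12B$. Iterating Lemma 2(b) gives matrices $A_l$, with $A_k=\mathrm{Id}$, such that
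$$A_lh_l\text{ is a }\delta\text{-rough chart on }B_l,\qquad|A_l^{\pm1}|\le(1+C\delta)^{l-k}\le(r/r_l)^\gamma.\tag{3}$$
By Lemma 2(a), $|h_{l+1}(y)-h_l(y)|\le C\delta r_l(r/r_l)^\gamma$. Now sum over $l$.

(ii) Assume $u\neq0$. Let $\varphi$ be a model of $B$ and $t=\delta r/(4\|u\|)$. Both $\varphi$ and $\varphi+tue_1$ are $\delta$-rough charts. Apply (i) to both and subtract.

(iii) Let $l\ge k$ be the largest index with $z\in\frac12B_l$. Then $\lambda r_l/2\le d<r_l$. By (2), and by (i) applied to $A_lh_l$,
$$\big||A_l(f(y)-f(z))|-d\big|\le C\delta r_l\le d/2.$$
The claim follows from (3).

(iv) We show that $f(\frac12B)$ contains every $v$ with $|h(x)-v|\le r/4$. By Lemma 1 and flatness, there is $x'\in B(x,r/3)$ with $|h(x')-v|\le C\delta r$. Lemma 2, applied to the child centred at $x'$, gives
$$|LS_kh(x')-Lv|\le C\delta r\le r_{k+1}/4.$$
This is the same hypothesis one scale down. Iterating, we find points $x_l$ with
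$$x_k=x,\qquad d(x_l,x_{l+1})<r_l/3,\qquad|h_l(x_l)-v|\le r_l(r/r_l)^\gamma.$$
They converge to a point of $\frac12B$. By (i) and (iii), $f$ takes the value $v$ there.

Thus $f(\frac12B)$ is a neighbourhood of $f(x)$. Applying this to $A_lh_l$ on $B_l$, for all large $l$, shows that $f$ is open at $y$. ∎

**Proposition 4.** For every bounded $u:B\to\mathbb R$, the function $T_ku\circ f^{-1}$ is $C^1$.

*Proof.* Rescale so that $k=0$, and assume $\|u\|\le1$. Fix $y\in\frac12B$. We construct affine functions $a_l$ such that
$$w_l:=u_l-a_l\circ h_l\quad\text{satisfies}\quad|w_l|\le r_l^{3/2}\text{ on }B_l.$$
Take $a_0=0$. Given $a_l$, apply Lemma 2(c) to $w_l$ and the rough chart $A_lh_l$, obtaining an affine function $a$. Since $S_lw_l=u_{l+1}-a_l\circ h_{l+1}$, we may take $a_{l+1}=a_l+a\circ A_l$.

By (3), $|Da_{l+1}-Da_l|\le Cr_l^{1/2-\gamma}$. So $Da_l$ converges to a linear form $D_y$, and $|D_y-Da_l|\le Cr_l^{1/2-\gamma}$. By (2) and Proposition 3(ii),
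$$|T_0u-a_l\circ f|=|T_lw_l|\le Cr_l^{3/2}\quad\text{on }\tfrac12B\cap\tfrac12B_l.$$

Given $z\in\frac12B\setminus\{y\}$, choose $l$ as in the proof of (iii). Then $\frac12(\lambda r_l/2)^{1+\gamma}\le|f(z)-f(y)|\le2r_l^{1-\gamma}$. Since $\gamma\le1/13$,
$$\big|T_0u(z)-T_0u(y)-D_y(f(z)-f(y))\big|\le Cr_l^{3/2-2\gamma}\le C\lambda^{-2}|f(z)-f(y)|^{5/4}.$$
This bound is uniform in $y$. Hence $T_0u\circ f^{-1}$ is differentiable, and its difference quotients converge locally uniformly. It is therefore $C^1$. ∎

*Proof of Theorem R.* By Proposition 3, the maps $f=T_kh$ are bi-Hölder charts with exponent $1-\gamma$, and their domains cover $U_\varepsilon$.

Suppose $f=T_kh$ and $f'=T_{k'}h'$ are both defined at $y$. For large $l$ we have $A_lf=T_l(A_lh_l)$ and $f'=T_lh'_l$ near $y$, and $h'_l$ is bounded on $B(y,r_l)$. By Proposition 4, $f'\circ f^{-1}$ is $C^1$ near $f(y)$.

Finally, Whitney's theorem [Hi, Chapter 2] provides a smooth atlas that is $C^1$-compatible with this one. ∎

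## 3. Background on RCD spaces

Noncollapsed $\mathrm{RCD}(K,N)$ spaces are proper and geodesic. We use the following standard facts about them.

* **(F1) Bishop–Gromov** [St, DG]. The ratio of $\mathcal H^N(B(x,r))$ to the volume of an $r$-ball in the $(K,N)$ model space is nonincreasing in $r$ and at most $1$.
* **(F2) Volume convergence** [DG, Theorems 1.2, 1.3]. On balls of a fixed radius, $\mathcal H^N$ is Gromov–Hausdorff continuous. A pointed limit of spaces with $\inf_i\mathcal H^N(B(p_i,1))>0$ is again a noncollapsed $\mathrm{RCD}(K,N)$ space.
* **(F3) Volume rigidity** [DG, Theorem 1.6]. Given $t>0$, there is $\eta(N,t)>0$ such that $K\ge-\eta$ and $\mathcal H^N(B(x,1))\ge(1-\eta)\omega_N$ imply $d_{GH}(B(x,\frac12),B^N(\frac12))\le t$. Here $\omega_N$ is the volume of $B^N(1)$.
* **(F4) Stratification** [DG]. Tangent cones are noncollapsed $\mathrm{RCD}(0,N)$ metric cones with vertex at the base point, and $\dim_{\mathcal H}\mathcal S^k\le k$.
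* **(F5) Splitting** [G, KL]. If an $\mathrm{RCD}(0,N)$ space splits off $\mathbb R^{N-1}$, the other factor is $\mathrm{RCD}(0,1)$. An $\mathrm{RCD}(K,1)$ space is a point, line, half-line, segment or circle.
* **(F6) Geodesics with bounded density** [Ra, Theorem 1.3]. Given two balls, there are $\Lambda<\infty$ and a probability measure $\Pi$ on minimizing geodesics $c:[0,1]\to X$ from the first ball to the second, such that the law of $c(t)$ is at most $\Lambda\mathcal H^N$ for every $t$.

**Lemma 5.** For each $\varepsilon>0$ there is $\eta=\eta(N,\varepsilon)>0$ such that $|K|r^2\le\eta$ and $d_{GH}(B(x,r),B^N(r))\le\eta r$ imply that $B(x,\eta r)$ is good.

*Proof.* Rescale to $r=1$, and let $o(1)$ refer to $\eta\to0$. For $y\in B(x,\eta)$, (F2) gives
$$\mathcal H^N(B(y,1+\eta))\ge\mathcal H^N(B(x,1))\ge\omega_N-o(1).$$
By (F1), $\mathcal H^N(B(y,2s))\ge(\omega_N-o(1))(2s)^N$ for all $s\le\eta$. Apply (F3) at scale $2s$. ∎

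**Lemma 6.** If $x\in\partial X$, there are $x_j\to x$ and $s_j\to0$ with $(X,d/s_j,x_j)\to(\mathbb R^N_+,0)$.

*Proof.* Call any limit of $(X,d/s_j,x_j)$ with $x_j\to x$ and $s_j\to0$ a *blow-up*. By a diagonal argument, a tangent cone at any point of a blow-up is again a blow-up.

For $m=N,\dots,1$ we find a space $Z$ and a point $z\in\partial_mZ$ such that all tangent cones of $\mathbb R^{N-m}\times Z$ at $(0,z)$ are blow-ups. Start with $(X,x)$. If $m\ge2$, some tangent cone of $Z$ at $z$ is $\operatorname{Cone}(W)$, with a point $w\in\partial_{m-1}W$. So $\mathbb R^{N-m}\times\operatorname{Cone}(W)$ is a blow-up.

Near $(1,w)$, the cone metric and the product metric of $\mathbb R\times W$ agree up to a factor tending to $1$. Hence $(W,w)$ serves for $m-1$. The case $m=1$ is the lemma. ∎

## 4. Proof of Theorem A

**Parts (1) and (2).** The unit half-ball has positive Gromov–Hausdorff distance from $B^N(1)$. So by Lemma 6, $U_t\cap\partial X=\emptyset$ when $t\le t(N)$. Fix such a $t$ for which Theorem R gives an exponent at least $\alpha$, and let $\varepsilon_0=\eta(N,t)$ be as in Lemma 5.

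For $\varepsilon<\varepsilon_0$, Lemma 5 gives $\mathcal R_\varepsilon\subset U_t$. Hence $\mathcal R_\varepsilon$ misses $\partial X$, and $M$ is $\alpha$-bi-Hölder homeomorphic to a smooth manifold.

By (F4) and (F5), a tangent cone that splits off $\mathbb R^{N-1}$ is $\mathbb R^N$ or $\mathbb R^N_+$.

If $x\notin\mathcal S^{N-1}$, in particular if $x\in\mathcal R$, then $\mathbb R^N$ is a tangent cone at $x$. Lemma 5 gives $x\in U_{t'}$ for every $t'>0$. The set $U_{t'}$ is open and lies in $\mathcal R_{Ct'}$, so $x\in M$.

If $x\in\mathcal S^{N-1}\setminus\mathcal S^{N-2}$, then $\mathbb R^N_+$ is a tangent cone at $x$. For $N=1$ this makes $x$ an endpoint. For $N\ge2$, the half-space is the cone over a hemisphere, which has $\mathbb R^{N-1}_+$ as a tangent cone. Induction gives $x\in\partial X$.

This proves all the inclusions. The dimension bounds follow from (F4).

**Part (3).** The closed set $E=X\setminus M$ has $\mathcal H^{N-1}(E)=0$, by part (2), (F4) and the hypothesis. Let $x,y\in M$, and take any $s\in(0,1)$ with $B(x,2s)\cup B(y,2s)\subset M$. Apply (F6) to $B(x,s)$ and $B(y,s)$. The resulting geodesics have length at most $D=d(x,y)+2s$.

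Let $q\in E$ and $0<2\rho<s$. These geodesics start outside $B(q,2\rho)$. So one that meets $B(q,\rho)$ spends time at least $\rho/D$ in $B(q,2\rho)$. Fubini's theorem and (F1) give
$$\Pi\{c\text{ meets }B(q,\rho)\}\le\frac D\rho\,\Lambda\,\mathcal H^N(B(q,2\rho))\le\Lambda'\rho^{N-1},$$
with $\Lambda'$ independent of $q$ and $\rho$.

We can cover $E$ by such balls with $\sum_j\rho_j^{N-1}$ arbitrarily small. Hence $\Pi$-almost every geodesic lies in $M$. Joining the ends of one of them to $x$ and $y$ gives a path in $M$ of length at most $d(x,y)+4s$. Let $s\to0$. ∎

## 5. Proof of Theorem B

Choose $\varepsilon$ in §2 so that $1-\gamma\ge\alpha$. Embed $Y$ smoothly as a closed submanifold of some $\mathbb R^m$. The embedding need not be isometric. Let $\pi$ be the nearest-point projection of a tubular neighbourhood onto $Y$.

For $z\in Y$, let $Q_z:\mathbb R^m\to\mathbb R^N$ be the orthogonal projection onto $T_zY$, followed by a linear isometry from $T_zY$, with its Riemannian metric, to $\mathbb R^N$. Below, $\Lambda$ denotes constants depending only on the embedded manifold, $p$ and $R$. Uniformly for $z,z'\in B(p,R+3)$, smoothness gives:

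* **(Q1)** $Q_z$ is $(1+o(1))$-bi-Lipschitz on the Riemannian ball $B(z,s)$ as $s\to0$.
* **(Q2)** $|Q_z\nu|\le\Lambda\,d(z,z')\,|\nu|$ whenever $\nu$ is normal to $Y$ at $z'$.

Take maps $g_i:B(p_i,R+2)\to Y$ with $g_i(p_i)=p$ and additive distortion tending to $0$. Take $r=r_k$ small, and then $i$ large. By Lemma 5, $B(x,r)$ is good for every $x\in B(p_i,R+1)$. On $B(p_i,R+1)$ define
$$\Phi=T_kg_i,\qquad F=\pi\circ\Phi.$$
Proposition 3(ii), applied to $g_i-g_i(x)$, gives $|\Phi(x)-g_i(x)|\le\Lambda r$. So $F$ is well defined and $d(F,g_i)\le\Lambda r$.

Fix $x$ and put $z=F(x)$. By (Q1), $Q_zg_i$ is a $\delta$-rough chart on $B(x,r)$. By linearity,
$$f:=Q_z\Phi=T_k(Q_zg_i),$$
so Proposition 3 applies to $f$. Since $f(x)=Q_zz$, part (i) and (Q1) give the sharper bound $d(F(x),g_i(x))\le C\delta r$. Thus $F$ changes distances by at most $r/4$, and $|d(F(x),p)-d(x,p_i)|\le r/4$. In particular, $F$ preserves distances that are at least $r/2$ up to a factor $2$.

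Now suppose $d(x,y)<r/2$. Write $z'=F(y)$ and $\Phi(y)=z'+\nu$, where $\nu$ is normal at $z'$ and $|\nu|\le\Lambda r$. Then
$$f(y)-f(x)=Q_z(z'-z)+Q_z\nu.$$
By (Q1) and (Q2), the norm of this vector is within a factor $2$ of $d(z,z')$. Proposition 3(iii) now gives the stated Hölder bounds.

So $F$ is continuous and injective. Its domain is an $N$-manifold by Theorem R, so $F$ is open by invariance of domain. The frontier of $F(B(p_i,R))$ lies in the image of $\{d(\cdot,p_i)=R\}$, and therefore misses $B(p,R-r)$. This ball is connected and contains $F(p_i)$, so it lies in $F(B(p_i,R))$.

Let $k=k(i)\to\infty$ slowly, and put $\sigma_i=r_{k(i)}$. If $Y$ is compact, take $R>\operatorname{diam}Y+1$. Then $B(p_i,R)=X_i$ and $B(p,R-\sigma_i)=Y$ for large $i$. ∎

## 6. Proof of Theorem C

The limit is a noncollapsed $\mathrm{RCD}(K,N)$ space by (F2). Suppose that $\partial X$ meets $B(p,R)$. By Lemma 6 and a diagonal argument, we may pass to a subsequence, rescale and move the base points so that $(X_i,p_i)\to(\mathbb R^N_+,0)$ and each $B(p_i,3)$ is an $N$-manifold without boundary.

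Take Gromov–Hausdorff approximations $g_i:\overline B(p_i,3)\to\mathbb R^N_+$ onto the half-ball of radius $3$, with $g_i(p_i)\to0$. Since $\mathbb R^N_+$ is convex, averaging with a fine partition of unity makes them continuous.

Choose $q_i$ with $g_i(q_i)\to e_N$. By Lemma 5, there is a fixed $r=r_k<1$ such that, for large $i$, the ball $B(q_i,r)$ is good and $g_i$ is a $\delta$-rough chart on it. Let $\chi:X_i\to[0,1]$ be continuous, equal to $1$ on $B(q_i,r/4)$, and supported in $B(q_i,r/3)$. Put
$$G=\chi\,T_kg_i+(1-\chi)g_i.$$

By Proposition 3, $|G-g_i|\le C\delta r$, and $G$ is an open embedding on $B(q_i,r/4)$. For large $i$ it follows that:

* $v=G(q_i)$ has exactly one preimage, because $G$ changes distances by less than $r/4$;
* $-e_N$ has no preimage;
* the segment $J=[v,-e_N]$ has compact preimage $Z$ inside the manifold $W=B(p_i,3)$.

Use homology with $\mathbb Z/2$ coefficients. The map $G$ sends the fundamental class in $H_N(W,W\setminus Z)$ [Ha, Lemma 3.27] to a class $\xi\in H_N(\mathbb R^N,\mathbb R^N\setminus J)$. For every $v'\in J$, this group maps isomorphically to $H_N(\mathbb R^N,\mathbb R^N\setminus\{v'\})$. Taking $v'=v$ gives $\xi\ne0$. Taking $v'=-e_N$ gives $\xi=0$, a contradiction. ∎
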